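\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of global well posedness and scattering for elliptic and
non-elliptic derivative Schr\"odinger equations with small data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's theorem on global existence and scattering
for derivative nonlinear Schr\"odinger equations with small data in
$B^s_{2,1}(\R^n)$ or $H^s(\R^n)$, $n\ge2$, $s>n/2+3/2$. All the norms in the
iteration are taken over unit cubes of space-time. The nonlinear analysis then
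reduces to one H\"older inequality, which gives the contraction, the
regularity and the uniqueness. The linear estimates are proved from
Plancherel's theorem and the dispersive inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{nls}
\ii u_t+\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^n$, $n\ge2$. Here
$\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_{x_j}^2$ with arbitrary signs
$\varepsilon_j=\pm1$, and $F$ is a complex polynomial whose monomials have
degrees between $m+1$ and $M+1$. No structure is imposed on $F$. We write
\[
U=(u,\nabla u),\qquad F(U)=F(u,\bar u,\nabla u,\nabla \bar u),\qquad
S(t)=e^{\ii t\Delta_\pm},\qquad p=2+4/n .
\]

The derivative in $F$ can be recovered through the local smoothing effect of
Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{V}. Kenig,
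Ponce and Vega \cite{KPV1,KPV2} proved its inhomogeneous form and combined it
with maximal function estimates to solve \eqref{nls} locally in time.
Wang \cite[Theorem 1.1]{W} made the maximal estimates global in time and
obtained global solutions and scattering for small data when $m\ge p$ and
$s>n/2+3/2$. His proof works on the cylinders $\R\times Q_\alpha$ over the unit
cubes $Q_\alpha\subset\R^n$. It uses three families of solution norms, the
endpoint Strichartz estimate, a localization lemma for Besov norms, and separate
product estimates for Sobolev and for Besov data.

Later work reached lower degrees and lower regularity with finer tools. Wang,
Han and Huang \cite{WHH} used anisotropic Lebesgue spaces and the
frequency-uniform decomposition. Wang and Wang \cite{WW} treated data in
$B^{n/2+1}_{2,1}$, with $m\ge2$ for $n\ge3$ and $m\ge3$ for $n=2$. They used the
directional spaces of Ionescu and Kenig \cite{IK}, angular decompositions,
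retarded estimates between different directions, and an anisotropic
Christ--Kiselev lemma. Ifrim and Tataru \cite{IT} and Ifrim, Pineau and Tataru
\cite{IPT} solved cubic quasilinear problems by paradifferential analysis and
interaction Morawetz estimates. Our aim is not a new range of exponents. It is
to prove the theorem of \cite{W} without any of these tools.

\subsection{Main result}

The dyadic operators $\triangle_k$ and the remaining notation are recalled in
Section \ref{notation}. In particular $B^s_{2,2}=H^s$, and
\[
\|v\|_{\ell^p_\alpha L^r_tL^\infty_x}
=\Big(\sum_{\alpha\in\Z^n}\|v\|^p_{L^r_tL^\infty_x(\R\times Q_\alpha)}\Big)^{1/p},
\qquad
\|v\|_Z=\sup_{\alpha\in\Z^n}\|v\|_{L^2(\R\times Q_\alpha)} .
\]

\begin{thm}\label{main}
Let $n\ge2$, $2+4/n\le m\le M<\infty$, $s>n/2+3/2$ and $q\in\{1,2\}$. There are
$\epsilon,\delta_0>0$ such that the following holds whenever
$0<\delta\le\delta_0$ and $\|u_0\|_{B^s_{2,q}}\le\delta$.

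{\rm(i)} Problem \eqref{nls} has exactly one solution $u\in C(\R,B^s_{2,q})$
with $\|U\|_{\ell^p_\alpha L^\infty_{t,x}}\le\epsilon$. It satisfies
\begin{equation}\label{bound1}
\sup_t\|u(t)\|_{B^s_{2,q}}
+\sum_{k\ge0}\|\triangle_kU\|_{\ell^p_\alpha L^r_tL^\infty_x}\lesssim\delta,
\qquad p\le r\le\infty .
\end{equation}

{\rm(ii)} The limits $u_\pm=\lim_{t\to\pm\infty}S(-t)u(t)$ exist in $B^s_{2,q}$.
This and {\rm(i)} remain true if the condition $u(0)=u_0$ is replaced by
$u_-=u_0$. Thus the scattering operator $u_-\mapsto u_+$ maps the ball of radius
$\delta$ in $B^s_{2,q}$ into $B^s_{2,q}$.

{\rm(iii)} If $n\ge3$, or if $n=2$ and also $\|u_0\|_{\dot H^{-1/2}}\le\delta$,
then
\begin{equation}\label{bound2}
\big\|2^{k(s-1/2)}\|\triangle_kU\|_Z\big\|_{\ell^q_k}
+\sum_{|\beta|\le s+1/2}\|D^\beta u\|_Z\lesssim\delta .
\end{equation}
\end{thm}

Let us describe the proof. We cut time, as well as space, into unit pieces. With
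$Q$ running over the cubes $[l,l+1)\times Q_\alpha$, $(l,\alpha)\in\Z^{1+n}$, put
\[
\|f\|_Y=\sum_Q\|f\|_{L^2(Q)},\qquad
\|v\|_{Y^*}=\sup_Q\|v\|_{L^2(Q)},\qquad
\|v\|_W=\Big(\sum_Q\|v\|^p_{L^\infty(Q)}\Big)^{1/p}.
\]
The norm $Y$ controls both $L^1_tL^2_x$ and the norm required by the smoothing
effect, so a single space suffices for the nonlinearity. Low frequencies are
bounded in $Y^*$ just by the unitarity of $S(t)$. Free waves lie in $W$ by
Strichartz' inequality. For small $U$ and $V$, H\"older's inequality gives
\[
\|F(U)-F(V)\|_Y\lesssim(\|U\|_W+\|V\|_W)^m\|U-V\|_{Y^*}.
\]
This is the contraction estimate. It is also the regularity estimate. Indeed,
$F$ is a polynomial, so $\triangle_kF(V)=0$ if $V$ is the part of $U$ with
frequencies well below $2^k$. Hence no Leibniz rule or paraproduct is needed.

\subsection{Remarks on the main result}

The cases $q=1$ and $q=2$ give parts (i) and (ii) of \cite[Theorem 1.1]{W}.
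The bounds \eqref{bound2}, and \eqref{bound1} with $r=2m$ and $r=\infty$, place
$u$ in the classes called $X_0$ and $X$ there. For small $\delta$ these classes
are contained in our uniqueness class. We do not need the condition
$s+1/2\in\mathbb N$ for $H^s$ data. For $n=2$, existence and scattering hold
without the $\dot H^{-1/2}$ assumption. The results of \cite{W} on modulation
spaces and on $n=1$ are not considered here.

One misprint in \cite{W} has to be corrected. In the printed definition of
$X_0$, the sum in \eqref{bound1} carries the weight $2^{k(s-1/2)}$, whereas the
nonlinear estimates of \cite[Section 4]{W} use the unweighted sum. The weighted
bound is false for every $F$. To see this, take
$\widehat{u_0}=c\langle\xi\rangle^{-s-1-n/2}$ with $c>0$ small, which is an
admissible datum. Then
$\|\nabla\triangle_ku_0\|_\infty\gtrsim2^k|\triangle_ku_0(0)|\gtrsim
c\,2^{k(n/2-s)}$ for $k\ge1$. So for $r=\infty$ the $k$-th weighted term is
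$\gtrsim c\,2^{k(n-1)/2}$. We therefore read $X_0$ with the unweighted sum.

The pairing of smoothing and maximal estimates is due to \cite{KPV1}, and Lemma
\ref{smooth} is the known smoothing effect with a version of its usual proof;
compare \cite{KPV1,WHH,WW}. The idea of deducing a global maximal estimate from
the $L^p_{t,x}$ Strichartz bound is Wang's \cite{W}. We carry it out with an
inequality of Plancherel--P\'olya type and retain the summation in time. The
spaces $W$ and $Y$ are Wiener amalgam spaces; see \cite{CN} for Strichartz
estimates in such spaces. Contracting in a weak metric on a ball of a stronger
space is Kato's device \cite{K}. Deriving regularity from a Lipschitz bound by
approximation is the principle of nonlinear interpolation \cite{P}. What we add
is the observation that on space-time cubes these ideas close the argument at
once.

\subsection{Notations}\label{notation}

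Implicit constants depend only on $n,s,F$. Let $\psi$ be smooth, radial and
radially nonincreasing, with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for
$|\xi|\ge2$. Let $P_k$ be the multiplier $\psi(2^{-k}\xi)$ for $k\ge0$, and
$P_k=0$ for $k<0$. Put $\triangle_k=P_k-P_{k-1}$ for $k\ge0$. Its symbol is
supported in $A_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}$ if $k\ge1$, and in
$A_0=\{|\xi|\le2\}$ if $k=0$. We set
$\|g\|_{B^s_{2,q}}=\|2^{ks}\|\triangle_kg\|_2\|_{\ell^q_k}$,
$Q_\alpha=\alpha+[-\frac12,\frac12)^n$,
$|\xi|_\pm^2=\sum_j\varepsilon_j\xi_j^2$, and
\[
\A f(t)=\int_{t_0}^tS(t-\tau)f(\tau)\,d\tau,\qquad t_0\in\Z\cup\{-\infty\}.
\]
All estimates are uniform in $t_0$.

The following inequalities are immediate from the definitions and
$\ell^p\subset\ell^r$, $r\ge p$:
\begin{equation}\label{trivial}
\begin{gathered}
\|v\|_{Y^*}\le\min\big(\|v\|_Z,\ \|v\|_W,\ \|v\|_{L^\infty_tL^2_x}\big),\qquad
\|v\|_{\ell^p_\alpha L^r_tL^\infty_x}\le\|v\|_W,\\
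\max\big(\|f\|_{L^1_tL^2_x},\ \|f\|_{L^1_{t,x}}\big)\le\|f\|_Y,\qquad
\|fv\|_{L^1_{t,x}}\le\|f\|_Y\|v\|_{Y^*}.
\end{gathered}
\end{equation}
Spatial translations are uniformly bounded on $W,Y,Y^*$ and $Z$. Hence so is
convolution with a kernel of bounded $L^1(\R^n)$ norm, and in particular so are
$P_k$ and $\triangle_k$.

Section \ref{secmax} contains the maximal estimate and Section \ref{secsmooth}
the other linear estimates. The theorem is proved in Section \ref{secproof}.

\section{An estimate for the maximal function}\label{secmax}

Since $S(t)$ is a product of one-dimensional Schr\"odinger groups, it is unitary
on $L^2$ and
\begin{equation}\label{disp}
\|S(t)h\|_\infty\lesssim|t|^{-n/2}\|h\|_1 .
\end{equation}
By interpolation $\|S(t)\|_{L^{p'}\to L^p}\lesssim|t|^{-2/p}$. The $TT^*$
argument and the Hardy--Littlewood--Sobolev inequality in $t$ then give
Strichartz' classical estimate \cite{St}
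\begin{equation}\label{str}
\|S(t)h\|_{L^p(\R^{1+n})}\lesssim\|h\|_2 .
\end{equation}

\begin{lem}\label{max}
If $\hat h$ is supported in $A_k$, then $\|S(t)h\|_W\lesssim2^{kn/2}\|h\|_2$.
\end{lem}

\begin{proof}
Let $N=2^k$ and $v=S(t)h$. The space-time spectrum of $v$ lies in
$\{|\tau|\le4N^2,\ |\xi|\le2N\}$. So $v=K*v$ on $\R^{1+n}$, where
$K(t,x)=N^{n+2}\Phi(N^2t,Nx)$ for a fixed Schwartz function $\Phi$. As
$\|K\|_1\lesssim1$, H\"older's inequality gives $|v|^p\lesssim|K|*|v|^p$. As
$N\ge1$, we have $|K(z)|\lesssim N^{n+2}\langle z\rangle^{-n-2}$. Therefore
\[
\sum_Q\sup_Q|v|^p\lesssim\int\sum_Q\sup_{z\in Q}|K(z-z')|\;|v(z')|^p\,dz'
\lesssim N^{n+2}\|v\|_{L^p}^p .
\]
Now use \eqref{str} and $(n+2)/p=n/2$.
\end{proof}

\section{Estimates local in space}\label{secsmooth}

\subsection{The smoothing effect}

\begin{lem}\label{smooth}
For $h\in L^2$ and $f\in Y$,
\begin{align}
\|S(t)h\|_Z&\lesssim\big\||\xi|^{-1/2}\hat h\big\|_2,\label{hom}\\
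\|\nabla\A f\|_Z&\lesssim\|f\|_Y.\label{inhom}
\end{align}
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. In both cases it is enough to bound the $L^2_{t,x'}$ norm
uniformly in $x_1$, and then to integrate over a unit interval.

For \eqref{hom}, split $\hat h$ into $2n$ pieces, each supported in one of the
cones $\{\pm\xi_j\ge|\xi|/\sqrt n\}$. By symmetry take $j=1$. On such a cone the
map $\xi\mapsto(|\xi|^2_\pm,\xi')$ is injective with Jacobian $2|\xi_1|$. This
change of variables and Plancherel's theorem in $(t,x')$ give, for every $x_1$,
\[
\|S(t)h\|_{L^2_{t,x'}}^2=c\int|\xi_1|^{-1}|\hat h|^2\,d\xi
\lesssim\int|\xi|^{-1}|\hat h|^2\,d\xi .
\]

For \eqref{inhom}, it suffices to treat $\partial_{x_1}$ and, by the definition
of $Y$, to take $f$ supported in one cube $Q$. Using the symmetry
$w(t)\mapsto\overline{w(-t)}$, we may assume that $Q$ lies after $t_0$. Then
$w=\A f$ is bounded in $L^2_x$ and vanishes at times before $Q$. For $\eta>0$
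the function $v=e^{-\eta t}w$ thus belongs to $L^2(\R^{1+n})$, and
\[
v_t+\eta v-\ii\Delta_\pm v=g,\qquad g=e^{-\eta t}f .
\]
Let a tilde denote the Fourier transform in $(t,x')$. We obtain
\[
\partial_{x_1}^2\tilde v-\kappa^2\tilde v=\ii\varepsilon_1\tilde g,\qquad
\kappa^2=\varepsilon_1\Big(\tau+\sum_{j\ge2}\varepsilon_j\xi_j^2-\ii\eta\Big)
\notin\R .
\]
Choose $\operatorname{Re}\kappa>0$. The only solution in $L^2_{x_1}$ is the
convolution of the right side with $-e^{-\kappa|x_1|}/(2\kappa)$. The derivative
of this kernel has modulus at most $1/2$, and $\tilde g$ is supported in a unit
interval of $x_1$. Hence
\[
|\partial_{x_1}\tilde v(\tau,x_1,\xi')|
\le\tfrac12\|\tilde g(\tau,\cdot,\xi')\|_{L^1(\R)}
\le\tfrac12\|\tilde g(\tau,\cdot,\xi')\|_{L^2(\R)} .
\]
By Plancherel's theorem,
$\|e^{-\eta t}\partial_{x_1}w\|_Z\le\frac12\|e^{-\eta t}f\|_{L^2(Q)}$.
Let $\eta\to0$.
\end{proof}

From \eqref{inhom}, the bound $\|\A f\|_{L^\infty_tL^2_x}\le\|f\|_{L^1_tL^2_x}$
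and \eqref{trivial} we get
\begin{equation}\label{duh}
\|(\A f,\nabla\A f)\|_{Y^*}\lesssim\|f\|_Y .
\end{equation}

\begin{prop}\label{linear}
Let $u_0\in L^2$, $f\in Y$, $u=S(t)u_0-\ii\A f$ and
$c_k=2^{k/2}\|\triangle_ku_0\|_2+\|\triangle_kf\|_Y$. Then
\begin{equation}\label{lin}
\|\triangle_kU\|_{Y^*}+2^{k/2}\|\triangle_ku\|_{L^\infty_tL^2_x}
+2^{-k(n/2+1)}\|\triangle_kU\|_W\lesssim c_k .
\end{equation}
\end{prop}

\begin{proof}
If $\hat h$ is supported in $A_k$, then
\begin{equation}\label{homk}
\|S(t)h\|_{Y^*}\lesssim2^{-k/2}\|h\|_2 ,
\end{equation}
by \eqref{hom} for $k\ge1$ and by unitarity for $k=0$. Together with
\eqref{duh}, this bounds the first term in \eqref{lin}. For the same $h$,
\[
|\langle\A\triangle_kf(t),S(t)h\rangle|
=\Big|\int_{t_0}^t\langle\triangle_kf(\tau),S(\tau)h\rangle\,d\tau\Big|
\lesssim2^{-k/2}\|\triangle_kf\|_Y\|h\|_2
\]
by \eqref{trivial} and \eqref{homk}. This bounds the second term. Finally,
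$|\A f(t,x)|\le\int_\R|S(t)S(-\tau)f(\tau)|(x)\,d\tau$. So Minkowski's inequality
and Lemma \ref{max}, applied to $\triangle_ku$ and to its gradient, give
\[
\|\triangle_kU\|_W\lesssim2^{k(n/2+1)}
\big(\|\triangle_ku_0\|_2+\|\triangle_kf\|_{L^1_tL^2_x}\big)
\le2^{k(n/2+1)}c_k .\qedhere
\]
\end{proof}

\subsection{Time-global bounds without derivatives}

The next lemma is needed only for part (iii) of the theorem.

\begin{lem}\label{low}
We have $\|\A f\|_Z\lesssim\|f\|_Y$ for $n\ge2$, and
$\|S(t)h\|_Z\lesssim\|h\|_2$ for $n\ge3$.
\end{lem}

\begin{proof}
By \eqref{disp} and unitarity,
$\|1_{Q_\alpha}S(t)h\|_2\lesssim\langle t\rangle^{-n/2}(\|h\|_1+\|h\|_2)$. For
$n\ge2$ the factor $\langle t\rangle^{-n/2}$ is in $L^2(\R)$, so the first claim
follows from Young's inequality in $t$ and \eqref{trivial}. The same bound shows
that
$\|1_{Q_\alpha}S(t-\tau)1_{Q_\alpha}\|_{L^2\to L^2}\lesssim
\langle t-\tau\rangle^{-n/2}$, which is integrable for $n\ge3$. Hence $TT^*$ is
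bounded on $L^2_{t,x}$ for $Th=1_{Q_\alpha}S(t)h$. This is the second claim.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix an integer $L$ with $2^L>4(M+1)$.

\begin{lem}\label{nonlinear}
Let $U,V$ be $\mathbb C^{1+n}$-valued functions with $\|U\|_W,\|V\|_W\le\rho$.
Then
\begin{align}
\|F(U)-F(V)\|_Y&\lesssim(\rho^m+\rho^M)\|U-V\|_{Y^*},\label{lip}\\
\|\triangle_kF(U)\|_Y&\lesssim(\rho^m+\rho^M)
\sum_{j\ge0,\ j>k-L}\|\triangle_jU\|_{Y^*}.\label{reg}
\end{align}
\end{lem}

\begin{proof}
Put $a_Q=\|U\|_{L^\infty(Q)}+\|V\|_{L^\infty(Q)}$. On $Q$ we have
$|F(U)-F(V)|\lesssim(a_Q^m+a_Q^M)|U-V|$. Take $L^2(Q)$ norms and sum over $Q$.
Since $M\ge m\ge p$, this gives \eqref{lip}.

Next, $\triangle_kF(P_{k-L}U)=0$. For $k<L$ this holds because $F(0)=0$. For
$k\ge L$ it holds because the spatial spectrum of $F(P_{k-L}U)$ lies in the ball
of radius $(M+1)2^{k-L+1}<2^{k-1}$. Thus
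\[
\|\triangle_kF(U)\|_Y\lesssim\|F(U)-F(P_{k-L}U)\|_Y .
\]
As $\|P_{k-L}U\|_W\lesssim\rho$, the bound \eqref{reg} follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We solve
\begin{equation}\label{int}
u=S(t)u_0-\ii\A F(U)
\end{equation}
for any $t_0\in\Z\cup\{-\infty\}$. The choice $t_0=0$ is the Cauchy problem, and
$t_0=-\infty$ is the problem with prescribed $u_-$.

\emph{Step 1. Existence.} Put $\sigma=s-1/2>n/2+1$ and
\[
\|f\|_\sigma=\big\|2^{k\sigma}\|\triangle_kf\|_Y\big\|_{\ell^q_k},\qquad
\mathscr D=\{f\in Y:\ \|f\|_\sigma\le\delta\}.
\]
By Fatou's lemma, $\mathscr D$ is closed in the Banach space $Y$. For
$f\in\mathscr D$ let $u_f=S(t)u_0-\ii\A f$, $U_f=(u_f,\nabla u_f)$ and
$\mathscr Tf=F(U_f)$. The numbers $c_k$ of Proposition \ref{linear} satisfy
$\|2^{k\sigma}c_k\|_{\ell^q}\le2\delta$. Since $\sigma>n/2+1$, \eqref{lin} gives
\begin{equation}\label{Wbound}
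\|U_f\|_W\le\sum_k\|\triangle_kU_f\|_W\lesssim\sum_k2^{k(n/2+1)}c_k
\lesssim\delta .
\end{equation}
In particular $\mathscr Tf\in Y$, by \eqref{lip} with $V=0$. By \eqref{reg} and
\eqref{lin},
\[
2^{k\sigma}\|\triangle_k\mathscr Tf\|_Y\lesssim\delta^m
\sum_{j\ge0,\ j>k-L}2^{(k-j)\sigma}\,2^{j\sigma}c_j .
\]
Young's inequality for sequences yields
\begin{equation}\label{self}
\|\mathscr Tf\|_\sigma\lesssim\delta^{m+1}.
\end{equation}
For $f,f'\in\mathscr D$, \eqref{lip} and \eqref{duh} give
\[
\|\mathscr Tf-\mathscr Tf'\|_Y\lesssim\delta^m\|U_f-U_{f'}\|_{Y^*}
\lesssim\delta^m\|f-f'\|_Y .
\]
So for small $\delta$, $\mathscr T$ is a contraction of $\mathscr D$ in the
metric of $Y$. Let $f$ be its fixed point. Then $u=u_f$ solves \eqref{int}.

\emph{Step 2. Continuity and scattering.} Since
$\triangle_kf\in L^1_tL^2_x$, the function
\[
S(-t)\triangle_ku(t)=\triangle_ku_0-\ii\int_{t_0}^tS(-\tau)\triangle_kf(\tau)\,d\tau
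\]
is continuous from $[-\infty,\infty]$ to $L^2$. By \eqref{lin}, its $L^2$ norm
times $2^{ks}$ is at most $C2^{k\sigma}c_k$, which is an $\ell^q$ sequence. By
dominated convergence, $S(-t)u(t)$ is continuous from $[-\infty,\infty]$ to
$B^s_{2,q}$. Its norm is $O(\delta)$, and its value at $t_0$ is $u_0$. Hence
$u\in C(\R,B^s_{2,q})$ and $u_\pm$ exist. The rest of \eqref{bound1} follows from
\eqref{Wbound} and \eqref{trivial}.

\emph{Step 3. Uniqueness.} Suppose that $u$ and $v$ solve the same equation
\eqref{int} on an interval $I$ with endpoint $t_0$. Put $V=(v,\nabla v)$ and
assume that $\|1_IU\|_W,\|1_IV\|_W\le\epsilon$. By \eqref{duh} and \eqref{lip},
\[
\|1_I(U-V)\|_{Y^*}\lesssim\|F(1_IU)-F(1_IV)\|_Y
\lesssim\epsilon^m\|1_I(U-V)\|_{Y^*}<\infty .
\]
We fix $\epsilon$ so small that this forces $u=v$ on $I$. We then fix $\delta_0$
so that Step 1 applies to all data of norm at most $2\delta_0$ and gives
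$\|U\|_W\le\epsilon$.

Now let $v\in C(\R,B^s_{2,q})$ be any solution with
$\|V\|_{\ell^p_\alpha L^\infty_{t,x}}\le\epsilon$. Then $\|1_IV\|_W\le\epsilon$
for every $I=[l,l+1]$, $l\in\Z$. If $v$ agrees at an integer time with a solution
from Step 1, it therefore agrees with it on one unit interval after another, and
so everywhere. This completes (i).

Suppose instead that $S(-t)v(t)\to u_0$ in $B^s_{2,q}$ as $t\to-\infty$. Then
$\|v(t_1)\|_{B^s_{2,q}}\le2\delta_0$ at some integer $t_1$. So $v$ is the
solution of Step 1 issued from $t_1$, and $\|V\|_W\le\epsilon$. Thus $F(V)\in Y$,
and $v$ solves \eqref{int} with $t_0=-\infty$. The argument above with $I=\R$
shows that $v$ is unique. This completes (ii).

\emph{Step 4. The bounds in $Z$.} Lemmas \ref{smooth} and \ref{low} give
$\|\triangle_kU\|_Z\lesssim c_k$ for $k\ge1$. For $k=0$ they give the same bound
for every term except $S(t)\triangle_0u_0$. That term is $O(\delta)$ in $Z$, by
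Lemma \ref{low} if $n\ge3$, and by \eqref{hom} and the $\dot H^{-1/2}$ assumption
if $n=2$. This bounds the first term in \eqref{bound2}.

For the second term, let $w=D^\beta u$ with $|\beta|\le\sigma+1$. The kernel of
$D^\gamma P_{k+1}$ has $L^1$ norm $O(2^{k|\gamma|})$, so
$\|\triangle_kw\|_Z\lesssim2^{k\sigma}\|\triangle_kU\|_Z$. Choose a Schwartz
function $\chi$ with $|\chi|\ge1$ on $Q_0$ and with $\hat\chi$ supported in the
unit ball. The spatial spectra of the functions
$\chi(\cdot-\alpha)\triangle_kw$, $k\ge0$, have bounded overlap. Hence
\[
\|w\|^2_{L^2(\R\times Q_\alpha)}
\lesssim\sum_k\|\chi(\cdot-\alpha)\triangle_kw\|^2_{L^2_{t,x}}
\lesssim\sum_k\|\triangle_kw\|_Z^2\lesssim\delta^2 ,
\]
because $q\le2$. This proves (iii).
\end{proof}

\begin{rem}
For small $\delta$ the solution is also a Lipschitz function of the data in
$B^s_{2,q}$. Let $f,f'$ be the fixed points for data $u_0\ne u_0'$, and let
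$u,u'$ be the solutions. Put $d=\|u_0'-u_0\|_{B^s_{2,q}}+\|f'-f\|_\sigma$ and
$\lambda=d/\delta\le4$. By linearity, $V=(U'-U)/\lambda$ obeys the bounds used
for $U$ in Step 1. The polynomial $G(a,b)=\lambda^{-1}(F(a+\lambda b)-F(a))$ has
bounded coefficients and degrees between $m+1$ and $M+1$, so the proof of
\eqref{self} applies to $G(U,V)$. It gives
$\|f'-f\|_\sigma\lesssim\lambda\delta^{m+1}=\delta^md$. By \eqref{lin},
$\sup_t\|u'(t)-u(t)\|_{B^s_{2,q}}\lesssim d\lesssim\|u_0'-u_0\|_{B^s_{2,q}}$.
\end{rem}

\end{document}
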